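\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\av}{\mathbb{E}}

\begin{document}

\title{Universal confinement in disordered and lossy Aharonov-Bohm cages of exciton-polaritons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how far disorder can open the Aharonov-Bohm (AB) cages of a rhombic exciton-polariton lattice with flux $\pi$. The detunings and loss rates are random and independent from site to site, with the same distribution on the two arms of each plaquette. Under a weak regularity condition, we prove that the localization length never exceeds $3/(2\ln2)\approx2.16$ unit cells. The bound holds at every real or complex energy, for every strength and shape of the disorder. Lorentzian disorder comes arbitrarily close to $1/\ln2\approx1.44$ cells, so the bound is within a factor $3/2$ of the best possible one. We also control wave packets for all times. For box disorder of any strength, the mean of the largest amplitude that ever crosses $d$ plaquettes is at most $5(\pi/4)^d$, and a similar estimate holds with random loss. Such disorder therefore causes no inverse Anderson transition. It only replaces the compact cage by an exponential one of bounded size.
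\end{abstract}

\maketitle

\section{Introduction}

A wave on a lattice can be stopped by disorder~\cite{Anderson} or by geometry. In a rhombic chain with flux $\pi$ per plaquette, the two paths around each plaquette cancel, all bands are flat, and every excitation stays in an Aharonov-Bohm (AB) cage~\cite{Vidal98,Vidal00}. The two mechanisms compete, because disorder spoils the cancellation. In three-dimensional flat-band lattices it can even produce a metal, which is known as the inverse Anderson transition~\cite{Goda}.

AB cages have been realized with light~\cite{Mukherjee} and with cold atoms~\cite{Li}. Qi~\cite{Qi} proposed an exciton-polariton version in which Rashba-Dresselhaus spin-orbit coupling (RDSOC) supplies the flux. The simulations of that work show caging that remains visible with loss, and a spreading under random detunings that was interpreted as inverse Anderson localization. Since every microcavity has both loss and disorder, one needs to know how far this spreading can go.

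Longhi~\cite{Longhi} proved that binary disorder with opposite values on the two arms gives ballistic transport; see also Refs.~\cite{Li,Zuo}. For uncorrelated disorder, numerical studies find localized states~\cite{Gligoric,Roy}, with a localization length that saturates at weak disorder~\cite{Gligoric}. Projection onto one flat band explains the saturation by removing the disorder strength from the problem~\cite{Vidal01,Cadez}, but leaves a random model that is then treated numerically. Recent work on multi-flux cages also treats disorder and dissipation by simulation~\cite{Wang}. The general theorems of one-dimensional localization~\cite{Furstenberg,KS} give decay rates that depend on the disorder and on the energy. For an ordinary chain these rates tend to zero with the disorder strength. To our knowledge, no distribution-independent bound has been obtained for a cage.

In this article we prove such bounds for the model of Ref.~\cite{Qi}, without projection or perturbation theory. Theorem~\ref{t1} bounds the localization length by $2.17$ cells. It covers random loss and complex energies, and it allows for a mismatch between the arms. Theorem~\ref{t2} gives dynamical localization at a universal rate. Both rest on one observation: a plaquette acts on the self-energy as a M\"obius involution whose two fixed points are independent random variables.

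Section~\ref{s2} defines the model, and Sec.~\ref{s3} gives the exact caging condition and the involution. The localization length of the non-Hermitian disordered lattice is bounded in Sec.~\ref{s4}. Wave-packet dynamics is treated in Sec.~\ref{s5}, and Sec.~\ref{s6} concludes.

\section{Theoretical model}\label{s2}

The chain has hubs $A_0,\dots,A_N$. Plaquette $n$ joins $A_n$ to $A_{n+1}$ through the two arms $B_n$ and $C_n$. With real hopping $J\ne0$ and RDSOC phases $\beta_1,\beta_2$, the amplitudes obey~\cite{Qi}
\begin{align}
i\dot A_n&=a_nA_n+J\big(e^{i\beta_1}B_n+e^{-i\beta_2}C_n\nonumber\\
&\qquad\qquad+e^{-i\beta_2}B_{n-1}+e^{i\beta_1}C_{n-1}\big),\nonumber\\
i\dot B_n&=b_nB_n+J\big(e^{-i\beta_1}A_n+e^{i\beta_2}A_{n+1}\big),\nonumber\\
i\dot C_n&=c_nC_n+J\big(e^{i\beta_2}A_n+e^{-i\beta_1}A_{n+1}\big),
\end{align}
where absent sites are omitted. Each on-site energy $a_n,b_n,c_n$ has the form $\Delta-i\gamma$, with detuning $\Delta$ and loss rate $\gamma$. The lattice is called \emph{passive} if every $\gamma\ge0$.

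We work at flux $\phi=2(\beta_1+\beta_2)=\pi$. Writing $A_n$, $B_n$, $C_n$ as $(-i)^n$, $(-i)^ne^{-i\beta_1}$, $(-i)^ne^{i\beta_2}$ times new amplitudes gives
\begin{align}
i\dot A_n&=a_nA_n+J(B_n+C_n+B_{n-1}-C_{n-1}),\nonumber\\
i\dot B_n&=b_nB_n+J(A_n+A_{n+1}),\nonumber\\
i\dot C_n&=c_nC_n+J(A_n-A_{n+1}).\label{eom}
\end{align}
We write this as $i\dot\psi=H\psi$. Flux $-\pi$, seen by the opposite polarization, leads to the same equations.

Let $\av$ denote the disorder average. The end-to-end Green function and the localization length $\xi$, in unit cells, are
\begin{align}
G_N(E)&=\langle A_N|(E-H)^{-1}|A_0\rangle,\\
1/\xi(E)&=\liminf_{N\to\infty}\big[-N^{-1}\av\ln|G_N(E)|\big].
\end{align}
Leads that add $-i\kappa_L$ to $a_0$ and $-i\kappa_R$ to $a_N$, with $\kappa_{L,R}>0$, give the transmission $T_N=4\kappa_L\kappa_R|G_N|^2$.

For independent complex random variables $z,w$, with $\tilde z$ an independent copy of $z$, define
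\begin{gather}
I(z,w)=\av\ln|z-w|,\qquad I(z)=I(z,\tilde z),\nonumber\\
D(z,w)=2I(z,w)-I(z)-I(w).
\end{gather}
Thus $-I(z)$ is the logarithmic energy of the law of $z$. The quantity $D$ measures the mismatch between two laws and vanishes when they are equal. We call $z$ \emph{regular} if $\av\ln(1+|z|)<\infty$ and $I(z)>-\infty$. Given the first condition, the second holds whenever the real or the imaginary part of $z$ has a bounded density.

\section{AB caging with arbitrary on-site energies}\label{s3}

In Eq.~\eqref{eom} the hub $A_n$ couples only to $B_n+C_n$ and $B_{n-1}-C_{n-1}$. The clean Hamiltonian $H_0$ therefore splits into $N-1$ trimers with levels $0,\pm2J$ and two end dimers with levels $\pm\sqrt2J$.

For general on-site energies we eliminate the arms, as in Ref.~\cite{Longhi}. Put
\begin{equation}
x_n=\frac{J^2}{E-b_n},\qquad y_n=\frac{J^2}{E-c_n}.
\end{equation}
On the hubs, $E-H$ reduces to a tridiagonal matrix. Its diagonal entries are $E-a_n-x_n-y_n-x_{n-1}-y_{n-1}$, and its off-diagonal entries are $-(x_n-y_n)$. Cramer's rule gives
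\begin{equation}\label{cramer}
G_N(E)=\frac{\prod_{n=0}^{N-1}J^2(b_n-c_n)}{\det(E-H)}.
\end{equation}
Hence plaquette $n$ blocks propagation between its hubs exactly when $b_n=c_n$. Both the detunings and the losses must agree. In particular, the cage with $\gamma_b=0.1$ and $\gamma_c=1$ considered in Ref.~\cite{Qi} is not exact: a pulse on $A_0$ gives $A_1(t)=iJ^2(b_0-c_0)t^3/6+O(t^4)$. With continuously distributed disorder, every cage is open.

Gaussian elimination from the left has the pivots $2\zeta_n-x_n-y_n$ for $n<N$, and $2\zeta_N$. Here $\zeta_0=(E-a_0)/2$ and
\begin{gather}
\zeta_{n+1}=K_{n+1}(R_n(\zeta_n)),\quad K_n(\zeta)=\frac{E-a_n}{2}-\zeta,\label{rec}\\
R_n(\zeta)=\frac{x_n+y_n}{2}+\frac{(x_n-y_n)^2}{2(2\zeta-x_n-y_n)}.
\end{gather}
For $x_n\neq y_n$, $R_n$ is the M\"obius involution that fixes $x_n$ and $y_n$. Dropping the index, it satisfies
\begin{gather}
R(\zeta)=\zeta+2\Big(\frac1{x-\zeta}+\frac1{y-\zeta}\Big)^{-1},\label{harm}\\
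|R'(\zeta)|=\frac{|x-y|^2}{|x+y-2\zeta|^2}.\label{der}
\end{gather}
The product of the pivots is the determinant of the tridiagonal matrix, so
\begin{equation}\label{prod}
|G_N|^2=|2\zeta_N|^{-2}\prod_{n=0}^{N-1}|R_n'(\zeta_n)|.
\end{equation}

\section{Localization length in disordered non-Hermitian lattices}\label{s4}

\begin{theorem}\label{t1}
Let the on-site energies be independent complex random variables, each with $\av\ln(1+|\cdot|)<\infty$. Let $a_0$, $a_N$ and all $b_n,c_n$ be regular, and put
\begin{equation}
\Lambda_n=\tfrac23\ln2-\tfrac38D(b_n,c_n).
\end{equation}
Then, for every $N\ge1$ and every $E\in\mathbb C$,
\begin{equation}\label{main}
\av\ln|G_N(E)|\le-\frac{I(a_0)+I(a_N)}2-\sum_{n=0}^{N-1}\Lambda_n.
\end{equation}
In particular, suppose that the two arms of each plaquette have the same law, and keep the laws of the end hubs fixed as $N$ grows. Then
\begin{equation}\label{xi}
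\xi(E)\le\frac{3}{2\ln2}<2.17 .
\end{equation}
\end{theorem}

The laws may change from plaquette to plaquette. The interior hubs may be deterministic, so any static potential on them is allowed.

\subsection{Two inequalities}

In this subsection every logarithm that is averaged is assumed to be integrable. This is arranged in Sec.~\ref{proof1}. Parts (a) and (b) of the first lemma are classical~\cite{ST}. The dual Dirichlet norm has been used to obtain spectral gaps for random M\"obius maps, with distribution-dependent constants, in Ref.~\cite{DKW}.

\begin{lemma}\label{l1}
Let $z,w$ be independent.

(a) $D(z,w)\ge0$.

(b) For any random variable $Z$, $I(Z)$ is at least the average of $I$ over the conditional laws of $Z$ given another variable. In particular $I(z+w)\ge I(z)$.

(c) $I(z+w)\ge\frac12[I(z)+I(w)]+\frac13\ln2$.
\end{lemma}

\begin{proof}
Identify $\mathbb C$ with $\mathbb R^2$. Let $\chi_Z(k)=\av e^{ik\cdot Z}$ and $d\omega=d^2k/(2\pi|k|^2)$. Then
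\begin{equation}\label{four}
\av\ln|Z|-\av\ln|Y|=\int(\chi_Y-\chi_Z)\,d\omega,
\end{equation}
as a limit over annuli. Indeed, the angular average of $e^{ik\cdot Z}$ is the Bessel function $\mathsf J_0(|k||Z|)$, and the radial integral is Frullani's integral. Its truncations are bounded by $2\big|\ln|Z/Y|\big|$, so dominated convergence applies.

Equation~\eqref{four} gives $D(z,w)=\int|\chi_z-\chi_w|^2d\omega$, which proves (a). For (b), apply (a) to two independently chosen conditional laws and average. The last statement of (b) follows by conditioning on $w$.

For (c), let $g=|\chi_z|^2$ and $h=|\chi_w|^2$. By Eq.~\eqref{four} and $2gh\le g^2+h^2$,
\begin{align}
I(z+w)&-\frac{I(z)+I(w)}2=\int\Big(\frac{g+h}2-gh\Big)d\omega\nonumber\\
&\ge\frac12\int\big[g(1-g)+h(1-h)\big]d\omega.\label{gh}
\end{align}
With $\theta=\arg\chi_z(k)$ we have the familiar estimate
\[
|\chi_z(2k)|\ge\av\cos2(k\cdot z-\theta)\ge2g(k)-1,
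\]
where the second step uses $\av\cos^2\ge(\av\cos)^2$. Hence $g(2k)\ge\max(2g(k)-1,0)^2\ge3g(k)^2-2g(k)$, that is,
\[
g(k)-g(2k)\le3g(k)[1-g(k)].
\]
The left side integrates to $I(2z)-I(z)=\ln2$. Thus $\int g(1-g)d\omega\ge\frac13\ln2$. The same holds for $h$, and Eq.~\eqref{gh} gives (c).
\end{proof}

\begin{lemma}\label{l2}
Let $x,y,\zeta$ be independent, and let $R$ be given by Eq.~\eqref{harm}. Then
\begin{multline}\label{step}
-\av\ln|R'(\zeta)|+I(R(\zeta))-I(\zeta)\\
\ge\tfrac43\ln2-\tfrac34D(x,y).
\end{multline}
\end{lemma}

\begin{proof}
Put $L=\av\ln|x+y-2\zeta|$ and $M=I(x,\zeta)+I(y,\zeta)$. Let $u=1/(x-\zeta)$ and $v=1/(y-\zeta)$, which are independent given $\zeta$. Since $R(\zeta)=\zeta+2/(u+v)$,
\[
I(R(\zeta)\,|\,\zeta)=\ln2+I(u+v\,|\,\zeta)-2\av\big(\ln|u+v|\,\big|\,\zeta\big).
\]
Direct substitution gives $\av\ln|u+v|=L-M$ and $\av I(u|\zeta)=I(x)-2I(x,\zeta)$, and likewise for $v$. Lemma~\ref{l1}(b) and (c) therefore give
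\[
I(R(\zeta))\ge\tfrac43\ln2+\tfrac12[I(x)+I(y)]+M-2L.
\]
By Eq.~\eqref{der}, $-\av\ln|R'(\zeta)|=2L-2I(x,y)$. The quantity $L$ cancels in the sum, so the left side of Eq.~\eqref{step} is at least
\[
\tfrac43\ln2+\tfrac12[I(x)+I(y)]-2I(x,y)+M-I(\zeta).
\]
Let $m$ be independent of $\zeta$, with law the equal mixture of the laws of $x$ and $y$. Then $M=2I(m,\zeta)$, and Lemma~\ref{l1}(a) gives
\[
M-I(\zeta)\ge I(m)=\tfrac14[I(x)+I(y)]+\tfrac12I(x,y).
\]
Inserting this proves Eq.~\eqref{step}.
\end{proof}

\subsection{Proof of Theorem~\ref{t1}}\label{proof1}

Suppose first that every on-site energy has a bounded density on $\mathbb C$. Then $\ln|P|$ is integrable for every nonzero polynomial $P$ in these energies and in independent copies of them. Its positive part is controlled by the logarithmic moments. For its negative part, factor $P$ in one variable $z$, use that $\av\ln|z-r|$ is bounded below uniformly in $r$, and apply induction to the leading coefficient. Every logarithm in the two lemmas will be that of a nonzero rational function, so the lemmas apply.

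The variables $x_n,y_n,\zeta_n$ are independent. Moreover $D(x_n,y_n)=D(b_n,c_n)$, because the terms $\av\ln|E-b_n|$, $\av\ln|E-c_n|$ and $\ln J^2$ cancel in $D$. Write $I_n^+=I(R_n(\zeta_n))$. Equation~\eqref{rec} and Lemma~\ref{l1}(b) give $I(\zeta_{n+1})\ge I_n^+$. Summing Eq.~\eqref{step} over $n$ yields
\[
-\sum_n\av\ln|R_n'(\zeta_n)|\ge2\sum_n\Lambda_n+I(\zeta_0)-I^+_{N-1},
\]
where $I(\zeta_0)=I(a_0)-\ln2$. Applying Lemma~\ref{l1}(a) to $(E-a_N)/2$ and $R_{N-1}(\zeta_{N-1})$ gives
\[
2\av\ln|2\zeta_N|\ge\ln2+I(a_N)+I^+_{N-1}.
\]
Adding these two inequalities and using Eq.~\eqref{prod} proves Eq.~\eqref{main} in this case.

In general, add to each on-site energy an independent variable uniform on the complex disc of radius $\epsilon$. For any polynomial $P$, $\ln|P|$ is subharmonic in each variable. By monotone convergence, the smoothed value of $\av\ln|P|$ decreases to its original value as $\epsilon\downarrow0$. This applies to $\det(E-H)$ and to every $I$ in Eq.~\eqref{main}. The limit of $I(b_n,c_n)$ is finite by regularity and Lemma~\ref{l1}(a). In view of Eq.~\eqref{cramer}, the inequality passes to the limit. \qed

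\subsection{Transmission and sharpness}

The end terms in Eq.~\eqref{main} cancel in the transmission.

\begin{corollary}\label{c1}
Consider a passive lattice with independent on-site energies that have finite logarithmic moments, and with regular arms. For all real $E$, all $N\geq1$ and all lead couplings,
\begin{equation}
\av\ln T_N\le-2\sum_n\Lambda_n.
\end{equation}
For equal laws on the two arms, the typical transmission obeys $\exp(\av\ln T_N)\le2^{-4N/3}<0.4^N$.
\end{corollary}

\begin{proof}
We use Lloyd's device~\cite{Lloyd}. Let $\varepsilon$ be one on-site energy of a passive lattice. The determinant $\det(E-H)$ is affine in $\varepsilon$. If it vanishes at some $\mathrm{Im}\,\varepsilon<0$, taking the imaginary part of $\langle\psi|E-H|\psi\rangle=0$ shows that the null vector vanishes on that site. The determinant then vanishes for all $\varepsilon$. In either case $\ln|\det(E-H)|$ obeys the Poisson formula in the lower half-plane. Its average is thus unchanged if $-i\kappa$ is replaced by $\kappa X$, with $X$ an independent standard Cauchy variable.

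Make this replacement for both leads. The numerator of Eq.~\eqref{cramer} is unaffected. By Lemma~\ref{l1}(b), $I(a+\kappa X)\ge I(\kappa X)=\ln2\kappa$. Equation~\eqref{main} now gives the claim.
\end{proof}

The same device solves one case exactly, as it does for the ordinary chain~\cite{Lloyd,Thouless}. Let all detunings be Lorentzian with half-width $W$, let all losses equal $\gamma\ge0$, and let $E$ be real. Then $\av\ln|b_n-c_n|=\ln2W$. In $\av\ln|\det(E-H)|$, every on-site energy may be replaced by $-i(W+\gamma)$, after which the chain splits into trimers. Equation~\eqref{cramer} gives
\begin{equation}\label{lloyd}
\frac1{\xi(E)}=\ln\frac{|z(z^2-4J^2)|}{2J^2W},\quad z=E+i(W+\gamma).
\end{equation}
At $E=\gamma=0$ this is $\ln(2+W^2/2J^2)$, which tends to $\ln2$ as $W\to0$. The supremum of $\xi$ over all the lattices covered by Eq.~\eqref{xi} therefore satisfies
\begin{equation}\label{window}
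\frac1{\ln2}\le\sup\xi\le\frac{3}{2\ln2}.
\end{equation}

Unequal arms are covered through $D$. For Lorentzian detunings and constant losses $\gamma_b\ne\gamma_c$, one finds $D=2\ln(1+|\gamma_b-\gamma_c|/2W)$. Hence $\Lambda_n>0$ whenever $|\gamma_b-\gamma_c|\le1.7W$.

The structural assumptions are needed. Independence of the arms cannot be dropped, by Longhi's ballistic example~\cite{Longhi}. Next, take either $\phi\ne\pi$ (mod $2\pi$), or $\phi=\pi$ with constant real $b\ne c$. The lossless periodic chain then has dispersive bands, inside which $T_N$ is bounded below uniformly in $N$. Since $T_N$ is continuous in the on-site energies, sufficiently weak bounded disorder violates any fixed exponential bound at large $N$. Uniform confinement is thus specific to the caging flux, and some mismatch term is unavoidable.

\section{Absence of an inverse Anderson transition in the dynamics}\label{s5}

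Bounds at fixed energy do not by themselves control a wave packet. For Hermitian $H$ with spectral projections $P_\lambda$, sites $s\ne s'$, and a Borel set $S\subset\mathbb R$, define
\begin{equation}
Q_S(s,s')=\sum_{\lambda\in S}|\langle s'|P_\lambda|s\rangle|.
\end{equation}
Then $|\langle s'|e^{-itH}|s\rangle|\le Q_{\mathbb R}(s,s')$ for all $t$. Let $d$ be the number of plaquettes between $s$ and $s'$, not counting one that has $s$ or $s'$ as an arm. Sites whose cell indices differ by $n\neq0$ have $d\ge|n|-1$.

\begin{theorem}\label{t2}
Let the on-site energies be real and independent. Suppose that in each plaquette the laws of $b_n$ and $c_n$ differ by at most $\tau$ on every Borel set. Let the energies at $s$ and $s'$ have densities $p,p'\in L^2(\mathbb R)$. Then
\begin{equation}\label{corr}
\av\,Q_S(s,s')\le|S|\,\|p\|_2\|p'\|_2\Big[\frac\pi4(1+\tau^2)\Big]^d,
\end{equation}
where $|S|$ is the Lebesgue measure of $S$.
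\end{theorem}

No regularity is required on any other site. The proof follows the operator method of Kunz and Souillard~\cite{KS}. The new ingredient is a contraction constant that does not depend on the disorder. For a real M\"obius map $h$, let
\[
U(h)f=|h'|^{1/2}f\circ h.
\]
This operator is unitary on $L^2(\mathbb R)$, and $U(g\circ h)=U(h)U(g)$. For constant $h$ we set $U(h)=0$.

\begin{lemma}\label{l3}
Let $x,y$ be independent and real, with laws that differ by at most $\tau$ on every Borel set. Then $\|\av\,U(R)\|\le\frac\pi4(1+\tau^2)$.
\end{lemma}

\begin{proof}
The operator $U(R)$ is either zero or a unitary involution, so $\av\,U(R)$ is self-adjoint. Take a real $f$ with $\|f\|_2=1$, and put $F(t)=\int_{-\infty}^tf^2$. The map $R$ exchanges the interval between $x$ and $y$ with its complement. As in the usual proof of Kesten's bound for free groups~\cite{Kesten}, Cauchy-Schwarz then gives
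\[
|\langle f,U(R)f\rangle|\le k\big(F(x)-F(y)\big).
\]
Here $k(w)=2\sqrt{w(1-w)}$ on $[0,1]$, extended to an even function of period one.

The mean of $k$ is $\pi/4$. For $m\ge1$ its cosine coefficients are
\[
k_m=-\frac1{\pi m}\int_0^1k'(w)\sin(2\pi mw)\,dw\le0,
\]
because $k'$ is decreasing. Fej\'er's theorem at $w=0$ gives $\sum_m|k_m|=\pi/4$, so the Fourier series converges absolutely. Let $\varphi_m=\av e^{2\pi imF(x)}$ and $\varphi_m'=\av e^{2\pi imF(y)}$. Independence gives
\[
\av\,k\big(F(x)-F(y)\big)=\frac\pi4-\sum_{m\ge1}|k_m|\,\mathrm{Re}\,\varphi_m\overline{\varphi_m'}.
\]
Finally, $-\mathrm{Re}\,\varphi_m\overline{\varphi_m'}\le|\varphi_m-\varphi_m'|^2/4\le\tau^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Let $u,v$ be the on-site energies at $s,s'$, and fix all the others. By the Schur complement formula, the block of $(E-H)^{-1}$ on $\{s,s'\}$ is
\[
\begin{pmatrix}m_1-u&-r\\-r&m_2-v\end{pmatrix}^{-1},
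\]
where $m_1,m_2,r$ are real rational functions of $E$ that do not depend on $u,v$. Put
\[
h_E(v)=m_1-\frac{r^2}{m_2-v}.
\]
The $ss$ entry of the resolvent is $1/(h_E(v)-u)$, and the $s's$ entry is $r/(m_2-v)$ times this. As a function of $E$, $h_E(v)$ increases between its poles.

Only eigenvalues with $\langle s|P_\lambda|s\rangle\neq0$ contribute to $Q_S$, and these solve $h_\lambda(v)=u$. For fixed $v$ and all but finitely many $u$, taking residues gives
\[
|\langle s'|P_\lambda|s\rangle|=\frac{|r/(m_2-v)|}{\partial_Eh_E(v)}\bigg|_{E=\lambda}.
\]
The numerator equals $|\partial_vh_E(v)|^{1/2}$. Changing variables from $u$ to $E$ and then integrating over $v$, we obtain
\begin{equation}\label{avg}
\av_{u,v}\,Q_S(s,s')=\int_S\langle p',U(h_E)p\rangle\,dE.
\end{equation}
This already proves the case $d=0$.

For $d\ge1$ we may assume that $s$ lies to the left of $s'$. Let the plaquettes between them be $j,\dots,l$, with $l=j+d-1$. The recursion~\eqref{rec} gives $\zeta_j=h_L(u)$, where $h_L$ is a M\"obius map or a constant. It depends only on the sites up to $A_j$. The same recursion run from the right end gives a variable $h_R(v)$ at $A_{l+1}$, which depends only on the sites from $A_{l+1}$ onward.

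Eliminating all sites except $A_{l+1}$ leaves the number $2h_R(v)-2R_l(\zeta_l)$. Its vanishing and the equation $u=h_E(v)$ both express $\det(E-H)=0$, apart from finitely many exceptional values. Since $R_n$ and $K_n$ are involutions,
\begin{equation}
h_E=h_L^{-1}\circ R_j\circ K_{j+1}\circ\cdots\circ K_l\circ R_l\circ h_R
\end{equation}
for almost every $E$. If $h_L$, $h_R$ or some $R_n$ is constant, $\det(E-H)$ is a function of $u$ times a function of $v$. Then $r=0$ and $U(h_E)=0$, which agrees with assigning the zero operator to that factor.

The factors depend on disjoint sets of on-site energies. Hence $\av\,U(h_E)$ is the product of their averaged operators. Each has norm at most one. The laws of $x_n$ and $y_n$ differ by at most $\tau$, so the $d$ operators $\av\,U(R_n)$ obey Lemma~\ref{l3}. Inserting this in Eq.~\eqref{avg} proves Eq.~\eqref{corr}.
\end{proof}

The spectrum of the weakly disordered cage is narrow. This cancels the growth of $\|p\|_2^2$ and removes the disorder strength from the prefactor as well.

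\begin{corollary}\label{c2}
Let all detunings be independent, with a common density $p$ supported in $[-W,W]$. Put $\rho=2W\|p\|_2^2$, a shape factor that equals $1$ for box disorder.

(a) If all sites have the same loss $\gamma\ge0$, then
\begin{equation}\label{dyn}
\av\sup_{t\ge0}e^{\gamma t}|\langle s'|e^{-itH}|s\rangle|\le5\rho\,(\pi/4)^d.
\end{equation}

(b) Let the losses take values in $[0,\Gamma]$ and be independent of each other and of the detunings, with the same law on the two arms of each plaquette. Then
\begin{equation}\label{dynloss}
\av\sup_{t\ge0}|\langle s'|e^{-itH}|s\rangle|\le40\sqrt{\rho\Big(1+\frac\Gamma W\Big)}\Big(\frac\pi4\Big)^{d/2}.
\end{equation}
\end{corollary}

\begin{proof}
Let $S_\ell$ be the set of energies within distance $\ell$ of the five levels of $H_0$, so that $|S_\ell|\le10\ell$. In case (a) the loss factors out, and the remaining spectrum lies in $S_W$. Theorem~\ref{t2} with $\tau=0$ gives Eq.~\eqref{dyn}.

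In case (b), for $t\geq0$ the amplitude is analytic and bounded by one in each on-site energy in the lower half-plane. By the Poisson formula it is the average of the amplitude of a Hermitian chain with energies $V=\Delta+\gamma X$, where the $X$ are independent standard Cauchy variables. It suffices to bound $\av\,Q_{\mathbb R}$ for that chain. The densities of the $V$ are convolutions of $p$ with probability laws, so their $L^2$ norms are at most $\|p\|_2$. Theorem~\ref{t2} gives
\[
\av\,Q_{S_\ell}\le10\ell\,\|p\|_2^2(\pi/4)^d.
\]

Let $\Pi$ be the spectral projection of this chain outside $S_\ell$. Decompose $|s\rangle=\sum_i\psi_i$ into its components in the five eigenspaces of $H_0$, with levels $E_i$. These components are supported on a common set of at most eight sites. Let $V_*$ be the largest $|V|$ on that set. Since $\|(H-E_i)\psi_i\|\le V_*\|\psi_i\|$, we have $\|\Pi\psi_i\|\le\min(1,V_*/\ell)\|\psi_i\|$. Therefore
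\[
\|\Pi|s\rangle\|^2\le5\min(1,V_*^2/\ell^2).
\]
Each $V$ satisfies $\Pr(|V|>t)\le(W+\Gamma)/t$, so $\av\min(1,V^2/\ell^2)\le2(W+\Gamma)/\ell$. It follows that $\av\|\Pi|s\rangle\|^2\le80(W+\Gamma)/\ell$, and likewise for $s'$. By Cauchy-Schwarz, the energies outside $S_\ell$ contribute at most $\|\Pi|s\rangle\|\,\|\Pi|s'\rangle\|$ to $Q_{\mathbb R}$. Thus
\[
\av\,Q_{\mathbb R}\le\frac{5\rho\ell}{W}\Big(\frac\pi4\Big)^d+\frac{80(W+\Gamma)}{\ell}.
\]
Minimizing over $\ell$ gives Eq.~\eqref{dynloss}.
\end{proof}

Both estimates are uniform in $N$ and extend to the infinite chain by Fatou's lemma. For a lossless packet launched on one site of cell $0$, Eq.~\eqref{dyn} gives
\begin{multline}
\av\sup_t\sum_nn^2\big(|A_n|^2+|B_n|^2+|C_n|^2\big)\\
\le30\rho\,\frac{1+\pi/4}{(1-\pi/4)^3}.
\end{multline}
The constant is crude, but it depends on neither $W$, $J$ nor $N$. For such disorder, a growth of the width like the one seen in Ref.~\cite{Qi} is necessarily a transient. Equation~\eqref{dynloss} concerns the physical, decaying amplitude. We make no claim about a packet that is renormalized in the presence of nonuniform loss.

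\section{Conclusion}\label{s6}

Independent disorder with equal statistics on the two arms opens the AB cages of the rhombic polariton lattice, but only by a bounded amount. The localization length stays below $2.17$ cells, and the typical transmission of a passive lattice stays below $0.4^N$. These bounds hold at every energy and for every regular distribution of detuning and loss. Wave packets remain confined for all times, with a decay rate independent of the disorder strength. A uniform bound of this kind fails at every other flux, so the trapping obtained by tuning the RDSOC to $\phi=\pi$ is robust in a way that ordinary Anderson localization is not.

The results concern the linear model with conserved polarization. We have not determined the optimal constant in the interval~\eqref{window}. In particular, it remains open whether Lorentzian disorder is extremal among real distributions.

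\end{document}
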